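\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,cite}
\usepackage[colorlinks,linktocpage]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\SU}{\mathcal U}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title[The Bloch and Bieberbach problems]
{On the Bloch and Bieberbach problems for quaternionic and octonionic slice regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat two problems on slice regular functions over the quaternions and the octonions. We first prove Bloch's theorem: every slice regular function on the unit ball with $|f'(0)|=1$ maps a subdomain diffeomorphically onto a Euclidean ball of radius $1/70$. This solves a problem left open by Bisi and Stoppato. We then study normalized functions that are injective on every slice. For this class the Bieberbach inequality $|a_n|\le n$ fails for every $n\ge2$, and so does the one-quarter theorem. The class is nevertheless compact and obeys a covering theorem, and the maximum $A_n$ of $|a_n|$ satisfies $\log A_n\asymp\sqrt n$. Finally, one of the classical distortion estimates fails even for functions injective on the whole ball.
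\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Slice regular functions were introduced by Gentili and Struppa over the quaternions $\mathbb H$ in \cite{GS} and over the octonions $\mathbb O$ in \cite{GSO}. Ghiloni and Perotti \cite{GP} extended the theory to real alternative algebras. Let $\A$ be either $\mathbb H$ or $\mathbb O$, and let $\B$ be its open unit ball. The slice regular functions on $\B$ are the convergent power series $f(w)=\sum w^na_n$ with $a_n\in\A$. Their local mapping properties are well understood; see the monograph \cite{GSS} and, for the octonions, \cite{Wang,GPS}.

Much less is known about their global mapping properties. The class is not closed under composition, and its members need not be quasiregular. The classical covering theorems have therefore been obtained only under an extra hypothesis, or for a modification of the given function. Wang \cite{Wang}, for instance, proved the growth, distortion and one-quarter theorems over $\mathbb O$ for functions that are injective on a complex slice and map it into itself. In this paper we ask what remains true without such restrictions.

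We begin with Bloch's theorem, which is false for holomorphic mappings in several complex variables \cite{DR}. Della Rocchetta, Gentili and Sarfatti \cite{DGS} found a universal open set in the image of some \textit{regular translation} of $f$. Xu and Wang \cite{XW} found a universal ball in the image of some \textit{regular rotation} of $f$. Xu and Ren \cite{XR} treated functions with convex image. Bisi and Stoppato \cite{BS} proved Landau's theorems for bounded functions, and stated the full quaternionic Bloch theorem as an open problem. Our first main result solves it. We call an open Euclidean ball $V\subset\A$ a \textit{schlicht ball} of $f$ if $f$ maps some domain diffeomorphically onto $V$.

\begin{theorem}\label{Bloch}
Let $f$ be a slice regular function on $\B$ with $|f'(0)|=1$. Then
\begin{enumerate}
\item[(i)] $f$ has a schlicht ball of radius $1/70$;
\item[(ii)] there is a Euclidean ball $S\subset\B$ on which $f$ is injective and such that $f(S)$ contains a Euclidean ball of radius $10^{-7}$.
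\end{enumerate}
\end{theorem}

Assertion (ii) corresponds to the form of the classical theorem quoted in \cite{BS}. Neither constant is claimed to be optimal. The proof also gives:

\begin{corollary}\label{BlochCor}
If $f$ is slice regular on $\B$ and has no schlicht ball of radius greater than $R$, then $(1-|w|^2)|f'(w)|\le100R$ on $\B$. Every nonconstant slice regular function on $\A$ has arbitrarily large schlicht balls.
\end{corollary}

We next turn to univalent functions. Let $\mathbb S=\{I\in\A:I^2=-1\}$, and for $I\in\mathbb S$ put $\mathbb C_I=\mathbb R+\mathbb RI$ and $\B_I=\B\cap\mathbb C_I$.

\begin{definition}
A slice regular function on $\B$ is \textit{slice univalent} if it is injective on $\B_I$ for every $I\in\mathbb S$. We denote by $\SU$ the class of slice univalent functions of the form $f(w)=w+\sum_{n\ge2}w^na_n$.
\end{definition}

Over $\mathbb H$, the class $\SU$ is the intersection of the classes $\mathcal S_I$ of Gal, Gonz\'alez-Cervantes and Sabadini \cite{GGS}. It contains all normalized injective functions. It also contains the regular extensions of all normalized univalent functions on the unit disc (Remark \ref{planar}). For these extensions de Branges' theorem \cite{dB} gives $|a_n|\le n$, and the classical growth, distortion and one-quarter theorems hold \cite{RW,Wang}. The question of how far such results extend was raised in \cite{GGS,RW}, and they were proved for slice starlike functions in \cite{XR}; see also \cite{GV}. They do not extend to $\SU$.

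\begin{theorem}\label{Fail}
There is a function $f\in\SU$ such that $|a_n|>n$ for every $n\ge2$ and $f(\B)$ does not contain the ball $B(0,1/4)$.
\end{theorem}

One might now expect that, as in several complex variables, there are no coefficient bounds at all. Our second main result shows that there are, and determines their order.

\begin{theorem}\label{Koebe}
There are absolute constants $r_0,C>0$ with the following properties.
\begin{enumerate}
\item[(i)] The class $\SU$ is compact under locally uniform convergence. Every $f\in\SU$ satisfies $B(0,r_0)\subset f(\B)$ and
\begin{equation}\label{upper}
|f(w)|\le|w|\exp\frac{C}{1-|w|},\qquad |a_n|\le e^{C\sqrt n}.
\end{equation}
\item[(ii)] There is a function $f\in\SU$ such that, for all $r$ close to $1$ and all large $n$,
$$\max_{|w|=r}|f(w)|\ge\exp\frac{10^{-4}}{1-r},\qquad |a_n|\ge e^{\sqrt n/50}.$$
\end{enumerate}
\end{theorem}

Since the Koebe function belongs to $\SU$, we obtain:

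\begin{corollary}
Let $A_n=\max_{f\in\SU}|a_n|$. There are constants $c,C>0$ such that $e^{c\sqrt n}\le A_n\le e^{C\sqrt n}$ for all $n\ge2$.
\end{corollary}

We do not decide the question, raised in \cite{GGS}, whether $|a_n|\le n$ holds under the stronger assumption that $f$ is injective on all of $\B$. We do show that the classical theory cannot carry over intact even then. The third estimate in the growth and distortion theorem \cite[Theorem 5.7]{Wang} includes the bound $|wf'\ast f^{-\ast}(w)|\le(1+|w|)/(1-|w|)$. For injective functions this fails even in order of magnitude. Here and below $e_1,e_2,e_3=e_1e_2$ are the standard imaginary units of $\mathbb H\subseteq\A$.

\begin{theorem}\label{Inj}
The function $f(w)=(1+w^2)^{-2}(w+\sqrt2\,w^2e_2+w^3e_1)$ is injective on $\B$, and
$$\max_{|w|=r}\big|wf'\ast f^{-\ast}(w)\big|\ge\frac{\sqrt2\,r}{(1-r^2)^2},\qquad 0<r<1.$$
\end{theorem}

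All the proofs start from the known fact that an equation $f(w)=c$ is equivalent to one scalar holomorphic equation, given by a complex quadratic form \cite{GP}. Bisi and Winkelmann \cite{BW} used this point of view for Picard's theorem. For Bloch's theorem we solve the scalar equation simultaneously for all $c$ in a ball. For Theorem \ref{Koebe} we view slice univalence as the absence of zeros of a holomorphic kernel of finite rank. An estimate for such kernels then takes the place of the area theorem.

Sect.~\ref{S2} collects the preliminaries. Theorem \ref{Bloch} and its corollary are proved in Sect.~\ref{S3}, and Theorems \ref{Fail}, \ref{Koebe} and \ref{Inj} in Sects.~\ref{S4}, \ref{S5} and \ref{S6}, respectively.

\section{Preliminaries}\label{S2}

\subsection{The complexified algebra}
We identify $\A$ with $\mathbb R^d$, where $d=4$ or $8$, equipped with the Euclidean inner product $\langle\,,\rangle$. Then $\mathbb S$ is the set of unit vectors orthogonal to $1$. We shall use that $|uv|=|u||v|$ and, for $v\ne0$, that $(uv^{-1})v=u$.

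Let $\A_{\mathbb C}=\A\otimes\mathbb C\cong\mathbb C^d$. The letter $i$ always denotes the imaginary unit of the factor $\mathbb C$. For $Z=\alpha+i\beta$ with $\alpha,\beta\in\A$, we write $\overline Z=\alpha-i\beta$, $\im Z=\beta$ and $|Z|^2=|\alpha|^2+|\beta|^2$. We extend $\langle\,,\rangle$ \textit{complex bilinearly} and set
$$Q(Z)=\langle Z,Z\rangle=|\alpha|^2-|\beta|^2+2i\langle\alpha,\beta\rangle.$$
Thus $|\langle Z,W\rangle|\le|Z||W|$, and for each $I\in\mathbb S$,
\begin{equation}\label{norms}
|Z|\le\max_\pm|\alpha\pm I\beta|\le\sqrt2\,|Z|.
\end{equation}
If $Q(Z)Q(W)\ne0$, a direct expansion gives
\begin{equation}\label{inversion}
Q\Big(\frac Z{Q(Z)}-\frac W{Q(W)}\Big)=\frac{Q(Z-W)}{Q(Z)Q(W)}.
\end{equation}

\begin{lemma}\label{null}
We have $Q(\alpha+i\beta)=0$ if and only if $\alpha+I\beta=0$ for some $I\in\mathbb S$.
\end{lemma}

\begin{proof}
This is clear if $\beta=0$. Otherwise right multiplication by $\beta$ is a similarity of $\mathbb R^d$ taking $1$ to $\beta$. It maps $\mathbb S$ onto the set of vectors of length $|\beta|$ orthogonal to $\beta$.
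\end{proof}

\subsection{Slice regular functions}
Let $\D\subset\mathbb C$ be the unit disc. The \textit{stem function} of $f(w)=\sum w^na_n$ is the holomorphic map $F(z)=\sum z^na_n$ from $\D$ to $\A_{\mathbb C}$. The stem functions are exactly the holomorphic maps with $F(\bar z)=\overline{F(z)}$. If $F(x+iy)=\alpha+i\beta$, then
\begin{equation}\label{stem}
f(x+yI)=\alpha+I\beta,\qquad I\in\mathbb S.
\end{equation}
The slice derivative $f'$ has stem function $F'$. The regular product $f\ast g$ is the Cauchy product of the two power series. The series $f^c$ is obtained by conjugating each $a_n$ in $\A$, and one sets $f^s=f\ast f^c$ and $f^{-\ast}=(f^s)^{-1}f^c$.

Formula \eqref{stem} and Lemma \ref{null}, applied to $F(z)-c$ and to $F(z)-F(\zeta)$, give the following.

\begin{lemma}\label{criterion}
Let $f$ be slice regular on $\B$ with stem function $F$.
\begin{enumerate}
\item[(i)] The function $f$ takes the value $c\in\A$ on $x+y\mathbb S$ if and only if $Q(F(x+iy)-c)=0$.
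\item[(ii)] The function $f$ is slice univalent if and only if
$$P_F(z,\zeta):=Q\big(F(z)-F(\zeta)\big)\ne0\quad\text{whenever }z\ne\zeta.$$
\end{enumerate}
\end{lemma}

\begin{remark}\label{planar}
Suppose that $a_n=s_n+t_nI\in\mathbb C_I$ for all $n$, and put $g(z)=\sum(s_n+it_n)z^n$. Then
$$P_F(z,\zeta)=\big(g(z)-g(\zeta)\big)\,\overline{\big(g(\bar z)-g(\bar\zeta)\big)}.$$
Hence $f$ is slice univalent as soon as it is injective on $\B_I$.
\end{remark}

\begin{remark}\label{normalize}
Let $\Phi(z)=\sum z^nc_n$ be a stem function with $c_1\ne0$ and $P_\Phi\ne0$ off the diagonal. Right multiplication by $c_1^{-1}$ multiplies $Q$ by $|c_1|^{-2}$. Hence $\sum_{n\ge1}w^n(c_nc_1^{-1})$ belongs to $\SU$. We call it the \textit{normalization} of $\Phi$.
\end{remark}

\section{Proof of Theorem \ref{Bloch}}\label{S3}

We use Bonk's distortion theorem \cite{Bonk}: if $\varphi$ is holomorphic on $\D$, $\varphi'(0)=1$ and $(1-|\zeta|^2)|\varphi'(\zeta)|\le1$, then
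\begin{equation}\label{Bonk}
\re\varphi'(\zeta)\ge\frac{1-\sqrt3\,|\zeta|}{(1-|\zeta|/\sqrt3)^3},\qquad|\zeta|\le1/\sqrt3.
\end{equation}
The next lemma assumes no symmetry, so it can be applied around any point of the disc.

\begin{lemma}\label{local}
Let $\Psi:\D\to\A_{\mathbb C}$ be holomorphic with $\max_{\D}(1-|\zeta|^2)|\Psi'(\zeta)|=1$. Then there are an automorphism $\chi$ of $\D$ and a point $c_0\in\A$ such that $\Phi=\Psi\circ\chi$ has the following properties:
\begin{enumerate}
\item[(i)] $|\im\Phi(0)|\ge1/\sqrt{32}$;
\item[(ii)] for each $p\in\A$ with $|p|<1/69$, the function $Q(\Phi-c_0-p)$ has exactly one zero $\zeta_p$ in $\{|\zeta|<1/16\}$, counted with multiplicity;
\item[(iii)] $|\zeta_p|\le5|p|$ and $|\Phi(\zeta_p)-\Phi(0)|\le5|p|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis is invariant under automorphisms, so we may assume that $|\Psi'(0)|=1$. By Parseval's formula, the mean of $|\im\Psi|^2$ over $|\zeta|=1/4$ is at least $1/32$. Choose $\zeta_1$ on this circle with $|\im\Psi(\zeta_1)|^2\ge1/32$, and choose $\chi$ with $\chi(0)=\zeta_1$. This gives (i). Write
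$$\Phi(0)=\alpha_0+ib\nu,\qquad D(\zeta)=\Phi(\zeta)-\Phi(0)=\sum_{n\ge1}d_n\zeta^n,$$
where $\alpha_0,\nu\in\A$, $|\nu|=1$ and $b\ge1/\sqrt{32}$. Applying \eqref{Bonk} to $\langle\Psi,\overline{\Psi'(0)}\rangle$ gives
$$|d_1|=\tfrac{15}{16}|\Psi'(\zeta_1)|>0.848.$$
Since $|\Phi'(\zeta)|\le(1-|\zeta|^2)^{-1}$, Parseval's formula on $|\zeta|=1/2$ gives
$$\sum_{n\ge2}n^2|d_n|^24^{1-n}\le\tfrac{16}9-0.848^2<1.06.$$
For $t=|\zeta|\le1/16$, integration and the Cauchy--Schwarz inequality now yield
\begin{equation}\label{D}
|D(\zeta)|\le1.004\,t,\qquad|D(\zeta)-d_1\zeta|\le\Big(\frac{1.06\,t^4}{1-4t^2}\Big)^{1/2}\le1.04\,t^2.
\end{equation}

We next choose $c_0$. Write $d_1=\gamma\nu+u+iv$, with $\gamma\in\mathbb C$ and $u,v\in\A$ orthogonal to $\nu$. Let $e\in\A$ be a unit vector orthogonal to $\nu$ and parallel to the longer of $u,v$; if both vanish, only orthogonality is required. Then $|\langle d_1,e\rangle|^2\ge(|u|^2+|v|^2)/2$. After replacing $e$ by $-e$ if necessary, the vector $N=i\nu-e$ satisfies
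$$|\langle N,d_1\rangle|\ge\big(|\gamma|^2+|\langle d_1,e\rangle|^2\big)^{1/2}\ge|d_1|/\sqrt2>0.599.$$
Moreover $Q(N)=0$, $|N|=\sqrt2$, and $|\langle N,p\rangle|\le|p|$ for $p\in\A$. Put $c_0=\alpha_0+be$. Then $\Phi(0)-c_0=bN$, so
$$Q(\Phi-c_0-p)=2b\langle N,D\rangle-2b\langle N,p\rangle+Q(D-p).$$
By \eqref{D} and $1/(2b)<2.83$,
$$\Big|\frac{Q(\Phi(\zeta)-c_0-p)}{2b}-\langle N,d_1\rangle\zeta\Big|\le1.48\,t^2+|p|+2.83\,(1.004\,t+|p|)^2.$$
Let $0<\theta\le1$, $|p|\le\theta/69$ and $t=\theta/16$. The right-hand side is then at most $0.0372\,\theta$, whereas $|\langle N,d_1\rangle\zeta|>0.0374\,\theta$. By Rouch\'e's theorem there is exactly one zero in $\{|\zeta|<\theta/16\}$. The choice $\theta=1$ proves (ii). We have $\zeta_0=0$, and for $p\ne0$ the choice $\theta=69|p|$, together with \eqref{D}, proves (iii).
\end{proof}

\begin{proposition}\label{branch}
Let $f$ be nonconstant and slice regular on $\B$, with stem function $F$. Let $\psi$ map $\D$ conformally onto a disc $\Delta$ with $\overline\Delta\subset\D$, and put
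$$\lambda=\max_{\zeta\in\D}(1-|\zeta|^2)|(F\circ\psi)'(\zeta)|.$$
Then there are a ball $V=B(c_*,\lambda/69)$ and a diffeomorphism $s$ of $V$ onto a domain in $\{x+yI:x+iy\in\Delta,\ I\in\mathbb S\}$ such that $f\circ s=\mathrm{id}_V$ and
\begin{equation}\label{Lip}
|s(c)-s(c_*)|\le60\,|c-c_*|/\lambda,\qquad c\in V.
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{local} to $\Psi=F\circ\psi/\lambda$ and put $c_*=\lambda c_0$. For $c=c_*+\lambda p\in V$, the point $z(c)=\psi(\chi(\zeta_p))=x+iy$ is a simple zero of $Q(F-c)$. By uniqueness and the implicit function theorem, it depends smoothly on $c$.

Write $F(z(c))=\alpha+i\beta$. If $\beta=0$, then $|\alpha-c|^2=0$, so the derivative $2\langle F-c,F'\rangle$ of $Q(F-c)$ vanishes at $z(c)$. This is impossible. Hence $\beta\ne0$, and $I=(c-\alpha)\beta^{-1}$ lies in $\mathbb S$ by Lemma \ref{null}. The map $s(c)=x+yI$ is smooth, and $f(s(c))=c$ by \eqref{stem}. It is therefore injective with invertible differential, that is, a diffeomorphism onto a domain.

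Mark with an asterisk the quantities belonging to $c_*$. The Schwarz lemma gives $|z-z_*|\le2|\zeta_p|\le10|p|$. From
$$(I-I_*)\beta_*=\lambda p-(\alpha-\alpha_*)-I(\beta-\beta_*)$$
and Lemma \ref{local}\,(i),\,(iii), we get $|I-I_*|\le\sqrt{32}\,(1+5\sqrt2)|p|\le50|p|$. Since $|s(c)-s(c_*)|\le|z-z_*|+|I-I_*|$, inequality \eqref{Lip} follows.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{Bloch}$]
For (i), apply Proposition \ref{branch} with $\psi(\zeta)=69\zeta/70$, so that $\lambda\ge69/70$.

For (ii), let $(1/2-|z|)^2|F'(z)|$ attain its maximum $M\ge1/4$ over $|z|\le1/2$ at $z_0$, and put $\delta=1/2-|z_0|$. Apply Proposition \ref{branch} with $\psi(\zeta)=z_0+\delta\zeta/4$. Then
\begin{equation}\label{dl}
\delta\lambda\ge M/4\ge1/16.
\end{equation}
On $|z|\le r:=1/2-\delta/2$ we have $|F'|\le4M/\delta^2\le L:=16\lambda/\delta$.

We claim that $f$ is $3L$-Lipschitz on $B(0,r)$. Let $w=x+yI$ and $w'=x'+y'I'$ lie in this ball, with $y\ge y'\ge0$, and put $z=x+iy$, $z'=x'+iy'$. Then
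$$|w-w'|^2=|z-z'|^2+yy'|I-I'|^2.$$
Also $|\im F(z')|\le Ly'$, because $\im F(x')=0$. By \eqref{norms} and \eqref{stem},
$$|f(w)-f(w')|\le\sqrt2\,L|z-z'|+Ly'|I-I'|\le3L|w-w'|,$$
as claimed.

Let $S=B(s(c_*),\delta/4000)\subset B(0,r)$. Since $48/4000<1/69$, the claim gives $f(S)\subset V$. The set $s(V)=\{w\in f^{-1}(V):s(f(w))=w\}$ is both open and closed in $f^{-1}(V)$, so it contains $S$. Hence $f$ is injective on $S$. By \eqref{Lip}, $f(S)$ contains $B(c_*,\delta\lambda/240000)$, whose radius exceeds $10^{-7}$ by \eqref{dl}.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{BlochCor}$]
Apply Proposition \ref{branch} with $\psi(\zeta)=r\zeta$ and let $r\to1$. This gives $(1-|z|^2)|F'(z)|\le69R$. The first assertion follows from \eqref{norms}, since $69\sqrt2<100$. For the second, choose a real $x$ with $f'(x)\ne0$ and apply the first to $f(x+\rho w)$ as $\rho\to\infty$.
\end{proof}

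\section{Proof of Theorem \ref{Fail}}\label{S4}

The kernel of $\omega^2+\omega e_1$ is $(\omega-\omega')^2((\omega+\omega')^2+1)$. It has no off-diagonal zeros over the right half-plane, but has some over its boundary. We use the two remaining imaginary directions to push these zeros uniformly outward. Put $k=5\pi/3$ and
$$H_j(\omega)=(\omega+30)e^{-jk\omega},\qquad G(\omega)=\omega^2+\omega e_1+\eta H_1(\omega)e_2+\eta H_2(\omega)e_3.$$

\begin{lemma}\label{push}
Let $\eta>0$ be sufficiently small and $\varepsilon=\eta^2/100$. Then $P_G(\omega,\omega')\ne0$ for all distinct $\omega,\omega'$ with $\re\omega,\re\omega'\ge-\varepsilon$.
\end{lemma}

\begin{proof}
Put $\sigma=\omega+\omega'$ and $\tau=(\omega-\omega')/2$. Then
\begin{equation}\label{dd}
\frac{H_j(\omega)-H_j(\omega')}{\omega-\omega'}=\frac{e^{-jk\omega}+e^{-jk\omega'}}2+\Big(30+\frac\sigma2\Big)\frac{e^{-jk\omega}-e^{-jk\omega'}}{\omega-\omega'}.
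\end{equation}
This equals $e^{-jk\sigma/2}X_j$, where $X_j=\cosh jk\tau-(30+\sigma/2)\,\tau^{-1}\sinh jk\tau$. Hence
$$\frac{P_G(\omega,\omega')}{(\omega-\omega')^2}=\sigma^2+1+\eta^2Y(\sigma,\tau),\qquad Y=e^{-k\sigma}X_1^2+e^{-2k\sigma}X_2^2.$$

We first show that
\begin{equation}\label{ImY}
\im Y(i,it)\ge1/18,\qquad t\in\mathbb R.
\end{equation}
At $(\sigma,\tau)=(i,it)$ we have $X_j=u_j-iv_j$, with
$$u_j=\cos jkt-30\,\frac{\sin jkt}t,\qquad v_j=\frac{\cos jkt-u_j}{60}.$$
The identity $u_2=2u_1\cos kt-1$ shows that $m=\max(|u_1|,|u_2|)\ge1/3$. Thus $|v_j|\le m/15$. Both $e^{-ik}$ and $e^{-2ik}$ have imaginary part $\sqrt3/2$, so
$$\im Y(i,it)\ge\frac{\sqrt3}2m^2-2\Big(\frac2{15}+\frac1{225}\Big)m^2\ge\frac{m^2}2.$$
This proves \eqref{ImY}.

By \eqref{dd}, $|Y|\le C(1+|\sigma|)^2$ when $\re\omega,\re\omega'\ge-1$. Furthermore, the entire function $Y$ is bounded on $\{|\sigma-i|\le1,\ |\re\tau|\le1\}$. By Cauchy's estimates it is Lipschitz on $\{|\sigma-i|\le1/2,\ |\re\tau|\le1/2\}$.

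Suppose now that $\sigma^2+1+\eta^2Y=0$ with $\re\omega,\re\omega'\ge-\varepsilon$. By conjugation we may assume that $\im\sigma\ge0$. All the implied constants below are absolute. For small $\eta$, the bound on $Y$ forces $\sigma=i+O(\eta^2)$. The real parts of $\omega$ and $\omega'$ are at least $-\varepsilon$ and have sum $O(\eta^2)$, so $\re\tau=O(\eta^2)$. With $t=\im\tau$, the equation becomes
$$2i(\sigma-i)+\eta^2Y(i,it)=O(\eta^4).$$
By \eqref{ImY}, $\re\sigma\le-\eta^2/36+O(\eta^4)$. For small $\eta$ this contradicts $\re\sigma\ge-2\varepsilon=-\eta^2/50$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{Fail}$]
Fix $\eta$ and $\varepsilon$ as in Lemma \ref{push}. For large $\rho>0$ put
$$\Phi(z)=G\Big(\rho\,\frac{1+z}{1-z}-\varepsilon\Big)=\sum_{n\ge0}z^nc_n.$$
For $n\ge1$ we have $\langle c_n,1\rangle=4\rho^2(n-\varepsilon/\rho)$, while
$$|c_1|=2\rho\,|G'(\rho-\varepsilon)|=4\rho^2\big(1-\varepsilon/\rho+O(\rho^{-2})\big).$$
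Let $f\in\SU$ be the normalization of $\Phi$. If $\rho$ is large enough, then for all $n\ge2$ simultaneously,
$$|a_n|=\frac{|c_n|}{|c_1|}\ge\frac{n-\varepsilon/\rho}{1-2\varepsilon/(3\rho)}>n.$$
By Lemma \ref{push}, $Q(\Phi-G(-\varepsilon))$ has no zero in $\D$. By Lemma \ref{criterion}\,(i), $f$ omits the value $(G(-\varepsilon)-G(\rho-\varepsilon))c_1^{-1}$. Its modulus is
$$\frac{\rho^2\big(1-2\varepsilon/\rho+O(\rho^{-2})\big)}{4\rho^2\big(1-\varepsilon/\rho+O(\rho^{-2})\big)},$$
which is less than $1/4$ for large $\rho$.
\end{proof}

\section{Proof of Theorem \ref{Koebe}}\label{S5}

\subsection{The growth and covering theorems}
We say that a holomorphic function $P(z,\zeta)$ has \textit{rank at most} $N$ if it is a sum of $N$ products $u_j(z)v_j(\zeta)$. Every determinant $\det(P(z_j,\zeta_l))_{j,l=0}^N$ then vanishes. The following lemma is the key point. Its proof adapts the rescaling method of Zalcman \cite{Zalcman}.

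\begin{lemma}\label{rank}
For each $N$ there is a constant $\Lambda_N$ such that
$$|\partial_z\partial_\zeta\log P(0,0)|\le\Lambda_N$$
for every zero-free holomorphic function $P$ on $\D^2$ of rank at most $N$.
\end{lemma}

\begin{proof}
Suppose that $P_m$ are such functions and that $H_m=\partial_z\partial_\zeta\log P_m$ satisfies $|H_m(0,0)|\to\infty$. Let
$$(\tfrac12-|z|)(\tfrac12-|\zeta|)\,|H_m(z,\zeta)|$$
attain its maximum $R_m^2$ over $|z|,|\zeta|\le1/2$ at $(z_m,\zeta_m)$. Then $R_m\to\infty$. Choose $s_m,t_m\in\mathbb C$ with
$$|s_m|=\frac{1/2-|z_m|}{R_m},\qquad|t_m|=\frac{1/2-|\zeta_m|}{R_m},\qquad s_mt_mH_m(z_m,\zeta_m)=1.$$
For $|u|,|v|<R_m$ put $\widetilde P_m(u,v)=P_m(z_m+s_mu,\zeta_m+t_mv)$ and $\widetilde H_m=\partial_u\partial_v\log\widetilde P_m$. Then $\widetilde H_m(0,0)=1$ and, by maximality,
$$|\widetilde H_m(u,v)|\le(1-|u|/R_m)^{-1}(1-|v|/R_m)^{-1}.$$
By the theorems of Montel and Liouville, $\widetilde H_m\to1$ locally uniformly on $\mathbb C^2$. Consequently,
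$$\frac{\widetilde P_m(u,v)\widetilde P_m(0,0)}{\widetilde P_m(u,0)\widetilde P_m(0,v)}=\exp\int_0^u\!\!\int_0^v\widetilde H_m\longrightarrow e^{uv}.$$
The left-hand side has rank at most $N$, so $\det(e^{jl})_{j,l=0}^N=0$. But this is a nonzero Vandermonde determinant.
\end{proof}

We now obtain a bound for an analogue of the Grunsky kernel.

\begin{proposition}\label{Grunsky}
Let $f\in\SU$ have stem function $F$. Then $P_F(z,\zeta)=(z-\zeta)^2e^{K(z,\zeta)}$, where $K$ is holomorphic and symmetric on $\D^2$, $K(0,0)=0$, and
$$|\partial_z\partial_\zeta K(z,\zeta)|\le\frac{C_0}{(1-|z|)(1-|\zeta|)}$$
with an absolute constant $C_0$.
\end{proposition}

\begin{proof}
The function $p=P_F/(z-\zeta)^2$ is holomorphic and symmetric on $\D^2$, with $p(0,0)=1$. By Lemma \ref{criterion}\,(ii) it has no zeros off the diagonal. Suppose that $p(z_0,z_0)=0$. By Hurwitz's theorem, $p(\cdot,\zeta)$ has a zero for each $\zeta$ near $z_0$, and this zero must be $\zeta$. Then $p(\zeta,\zeta)\equiv0$, a contradiction. So $K=\log p$ is well defined.

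The kernel $P_F=Q(F(z))+Q(F(\zeta))-2\langle F(z),F(\zeta)\rangle$ has rank at most $d+2\le10$. Fix $z,\zeta\in\D$; by symmetry assume that $a=1-|z|\le b=1-|\zeta|$. Of the two circles with centre $\zeta$ and radii $b/4$ and $3b/4$, one has distance at least $b/4$ from $z$. Let $\omega$ lie on that circle. The open discs of radius $a/8$ about $z$ and of radius $b/8$ about $\omega$ are disjoint and lie in $\D$, so $P_F$ has no zeros on their product. By Lemma \ref{rank},
$$|\partial_z\partial_\omega K(z,\omega)|\le\frac{64\Lambda_{10}}{ab}+\frac2{|z-\omega|^2}\le\frac{64\Lambda_{10}+32}{ab}.$$
The maximum principle in $\omega$ gives the same bound at $\omega=\zeta$.
\end{proof}

We also need an estimate of a type going back to Cartwright \cite{Cartwright}, whose short proof we include.

\begin{lemma}\label{harmonic}
Let $u$ be harmonic on $\D$, with $u(0)=0$ and $u(z)\le M(1-|z|)^{-1/4}$ for some $M>0$. Then $u(z)\ge-12M/(1-|z|)$.
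\end{lemma}

\begin{proof}
By rotation it suffices to consider $z=r\in[0,1)$. On the disc $\Delta=\{|z-1/4|<3/4\}$ we have $|1-z|^2<3(1-|z|^2)\le6(1-|z|)$. Hence, on $\Delta$,
$$(1-|z|)^{-1/4}\le6^{1/4}|1-z|^{-1/2}<3\re\big((1-z)^{-1/2}\big).$$
Thus $v=3M\re((1-z)^{-1/2})-u$ is positive and harmonic on $\Delta$, with $v(0)=3M$. Harnack's inequality gives $v(1/4)\le6M$ and $v(r)\le2v(1/4)/(1-r)$. Since $-u(r)\le v(r)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{Koebe}$ {\rm(i)}]
Let $f\in\SU$, and let $C_1,C_2$ denote absolute constants. Since $Q(F(z))=z^2e^{K(z,0)}$, we can write
$$G(z):=\frac{F(z)}{Q(F(z))}=\frac1z+b_0+T(z),$$
where $b_0\in\A$ and $T$ is a stem function with $T(0)=0$. The function $W=zG$ is holomorphic on $\D$, and
\begin{equation}\label{W}
Q(W(z))=e^{-K(z,0)}\ne0,\qquad F=zW/Q(W).
\end{equation}

We first estimate $T$. By \eqref{inversion},
$$P_G(z,\zeta)=\Big(\frac1z-\frac1\zeta\Big)^2e^{L(z,\zeta)},\qquad L(z,\zeta)=K(z,\zeta)-K(z,0)-K(0,\zeta).$$
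Integrating the bound of Proposition \ref{Grunsky} gives $|L(z,\bar z)|\le C_0\log^2(1-|z|)$. On the other hand, $P_G(z,\bar z)=-4|\im G(z)|^2$. Therefore
$$m(\rho):=\max_{|z|=\rho}|\im T(z)|\le4\exp\big(\tfrac12C_0\log^2(1-\rho)\big),\qquad\tfrac12\le\rho<1.$$
The $n$th Taylor coefficient of $T$ has modulus at most $2m(\rho)\rho^{-n}$. Taking $\rho=(1+|z|)/2$ we get $|T(z)|\le4m(\rho)/(1-|z|)$, and hence
\begin{equation}\label{T}
|T(z)|\le\exp\big(C_1(1-|z|)^{-1/4}\big).
\end{equation}

Next, $b_0$ is bounded over $\SU$. Otherwise there is a sequence in $\SU$ along which $|b_0|\to\infty$ and $b_0/|b_0|\to e$. By \eqref{T}, the functions $u\mapsto Q(W(u/|b_0|))$ converge locally uniformly on $\mathbb C$ to
$$Q(1+ue)=1+2\langle1,e\rangle u+u^2.$$
This polynomial has zeros, contrary to \eqref{W} and Hurwitz's theorem.

It follows that $\log|W(z)|\le C_2(1-|z|)^{-1/4}$. Lemma \ref{harmonic}, applied to the harmonic function $\log|Q(W)|$, gives
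$$|Q(W(z))|\ge\exp\big(-24C_2/(1-|z|)\big).$$
Now \eqref{W} and \eqref{norms} give the first estimate in \eqref{upper}, for $F$ as well as for $f$. The second follows, with a larger $C$, from Cauchy's estimate on $|z|=1-1/(2\sqrt n)$.

By Montel's theorem, each sequence in $\SU$ has a subsequence whose stem functions converge locally uniformly to a stem function $F$. By Proposition \ref{Grunsky}, $P_F/(z-\zeta)^2$ is a limit of zero-free functions equal to $1$ at the origin. It is therefore zero-free, and $\SU$ is compact.

Finally, suppose that $f_m\in\SU$ omits a value $c_m$, with $c_m\to0$. We may assume that $c_m/|c_m|\to e$. By Lemma \ref{criterion}\,(i) the functions
$$u\mapsto|c_m|^{-2}\,Q\big(F_m(|c_m|u)-c_m\big)$$
have no zeros. By \eqref{upper} they converge locally uniformly on $\mathbb C$ to the quadratic polynomial $Q(u-e)$. This contradicts Hurwitz's theorem and proves the existence of $r_0$.
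\end{proof}

\subsection{A function of maximal growth}
We have $Q(\omega^2+\sqrt2\,\omega e_1+e_2)=(1+\omega^2)^2$. Because the zeros $\pm i$ are double, a $C^1$-small change of the last component inserts a singular inner factor. We then invert by means of \eqref{inversion}.

\begin{proof}[Proof of Theorem $\ref{Koebe}$ {\rm(ii)}]
Let $\delta=10^{-3}$. On the convex domain $X=\{\re\omega>0,\ |\omega|<4\}$ put
$$E(\omega)=\exp\Big(-\frac{2\delta\omega}{1+\omega^2}\Big),\qquad h(\omega)=(1+\omega^2)^2\big(E(\omega)-1\big).$$
The exponent has negative real part, so $|E|\le1$ and $|E-1|\le2\delta|\omega|/|1+\omega^2|$. Hence $|h|\le136\delta$ and
$$|h'|=\big|4\omega(1+\omega^2)(E-1)-2\delta(1-\omega^2)E\big|\le162\delta.$$
So $R=\sqrt{1+h}$ is holomorphic on $X$, with $|R'|\le1/5$. The map $G(\omega)=\omega^2+\sqrt2\,\omega e_1+R(\omega)e_2$ satisfies
\begin{equation}\label{Gprop}
Q(G)=(1+\omega^2)^2E,\qquad\Big|\frac{P_G(\omega,\omega')}{(\omega-\omega')^2}-(\omega+\omega')^2-2\Big|\le\frac1{25}.
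\end{equation}

On $\D$ let $\varphi(z)=1+z^2+z\sqrt{2+z^2}$. Then $\varphi(z)\varphi(-z)=1$, whence
$$\varphi+1/\varphi=2(1+z^2),\qquad\varphi-1/\varphi=2z\sqrt{2+z^2}.$$
These identities show that $\varphi$ is injective and that $\re\varphi>0$. As $|\varphi|<2+\sqrt3$, we have $\varphi(\D)\subset X$. For $\omega=\varphi(z)$,
$$\frac{\re\omega}{|\omega-i|^2}+\frac{\re\omega}{|\omega+i|^2}=\re\frac{2\omega}{1+\omega^2}=\re\frac1{1+z^2}>\frac12,$$
so $\min_\pm|\omega\mp i|<2\sqrt{\re\omega}$. Thus a sum $\sigma$ of two points of $\varphi(\D)$ lies within $2\sqrt{2\re\sigma}$ of $\{0,\pm2i\}$. If $|\sigma\mp i\sqrt2|<1/32$, that distance is less than $1/2$, which is impossible since $1/2+1/32<2-\sqrt2$. Both factors of $\sigma^2+2$ therefore have modulus at least $1/32$, and one has modulus at least $\sqrt2$. Hence
$$|\sigma^2+2|\ge\sqrt2/32>1/25.$$
By \eqref{Gprop}, $P_{G\circ\varphi}$ has no zeros off the diagonal. By \eqref{inversion} the same is true of $P_\Phi$, where
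$$\Phi=\frac{4\,G\circ\varphi}{Q(G\circ\varphi)}=\frac{e^{\delta/(1+z^2)}}{(1+z^2)^2}\Big(1+\sqrt2\big(1+z^2-z\sqrt{2+z^2}\big)e_1+\frac{R\circ\varphi}{\varphi^2}\,e_2\Big).$$
This is a stem function, say $\Phi=\sum z^nc_n$, and $\langle c_1,e_1\rangle=-2e^\delta\ne0$. Let $f\in\SU$ be its normalization. The lower bound for the growth of $f$ follows from $|\Phi(ir)|\ge\exp(\delta/(1-r^2))$ and \eqref{norms}.

To estimate the coefficients, put $x=-z^2$ and write $e^{\delta/(1-x)}(1-x)^{-2}=\sum\gamma_mx^m$. Then
$$\gamma_m=\sum_{j\ge0}\frac{\delta^j}{j!}\binom{m+j+1}{j+1}\ge\sum_{j\ge0}\frac{(\delta m)^j}{(j!)^2}\ge\cosh\sqrt{\delta m}.$$
The component of $\Phi$ along $1$ gives $|c_{2m}|\ge\gamma_m$. All Taylor coefficients of $\sqrt{2-x}$ after the first are negative, and their total sum, including the first, is $1$. So all coefficients of $\sqrt{2-x}/(1-x)$ are at least $1$. The odd part of the component of $\Phi$ along $e_1$ now gives $|c_{2m+1}|\ge\gamma_m$. Consequently,
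$$|a_n|\ge|c_1|^{-1}\cosh\sqrt{\delta\lfloor n/2\rfloor}.$$
Since $\sqrt{\delta/2}>1/50$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{Inj}}\label{S6}

\begin{proof}[Proof of Theorem $\ref{Inj}$]
Let $p(z)=1+\sqrt2\,ze_2+z^2e_1$. Then $Q(p)=(1+z^2)^2$, and $f$ has stem function $F=zp/(1+z^2)^2$.

Suppose that $f(w)=f(w')=c$ for distinct $w,w'\in\B$. Each sphere $x+y\mathbb S$ containing a preimage of $c$ accounts for at least two zeros of $Q(F-c)$: the points $x\pm iy$ if $y\ne0$, and a multiple zero at $x$ if $y=0$. If $w$ and $w'$ lie on the same sphere, then \eqref{stem} gives $F(x\pm iy)=c$, and both zeros are multiple. In either case $Q(F-c)$ has at least four zeros in $\D$, counted with multiplicity. However,
$$(1+z^2)^2\,Q(F(z)-c)=z^2-2z\langle p(z),c\rangle+|c|^2(1+z^2)^2.$$
For $c=0$ this has only two zeros. For $c\ne0$ it is a quartic whose roots have product $1$, so they cannot all lie in $\D$. Thus $f$ is injective.

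Regard $p$ as a slice regular polynomial. Then $p^s=(1+w^2)^2$ and
$$p'\ast p^c=2w(1+w^2)+2we_1+\sqrt2\,e_2-\sqrt2\,w^2e_3.$$
Factors with real coefficients are central for the regular product, so
\begin{equation}\label{logder}
\begin{split}
wf'\ast f^{-\ast}&=1-\frac{4w^2}{1+w^2}+w(1+w^2)^{-2}\,p'\ast p^c\\
&=\frac{1-w^2}{1+w^2}+(1+w^2)^{-2}\big(2w^2e_1+\sqrt2\,we_2-\sqrt2\,w^3e_3\big).
\end{split}
\end{equation}
At $w=-re_2$ the real part of this expression is
$$\frac{1+r^2}{1-r^2}+\frac{\sqrt2\,r}{(1-r^2)^2},$$
which proves the theorem.
\end{proof}

\begin{remark}
Define the logarithmic coefficients of $f$ by $wf'\ast f^{-\ast}=1+2\sum_{n\ge1}nw^n\gamma_n$. By \eqref{logder}, $|\gamma_n|\ge1/2$ for every even $n$. Hence Milin's inequality
$$\sum_{m=1}^N\sum_{n=1}^m\Big(n|\gamma_n|^2-\frac1n\Big)\le0,$$
through which de Branges \cite{dB} proved the Bieberbach conjecture, fails for this injective function when $N$ is large. A proof of $|a_n|\le n$ for injective slice regular functions could therefore not pass through this direct analogue of Milin's inequality.
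\end{remark}

\end{document}
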